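\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G_X}
\newcommand{\M}{\mathcal M_X}
\newcommand{\C}{\mathcal C}
\newcommand{\oX}{\overline X}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[2]{\|#1\|^{\oslash}_{#2}}

\begin{document}

\title[Lebesgue points and rearrangement-invariant norms]{A short proof of the Lebesgue differentiation theorem for rearrangement-invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavaliere, Cianchi, Pick and Slav\'{\i}kov\'a showed that a rearrangement-invariant norm can take the place of the $L^p$ norm in Lebesgue's differentiation theorem exactly when it is locally absolutely continuous and depends on the distribution function in an almost concave way. A short, direct proof is given. Necessity comes from tiling a cube with small copies of given functions, and sufficiency from Lusin's theorem and the elementary covering lemma. Their characterizations in terms of a maximal operator follow as well.
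\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge1$ and $1\le p<\infty$. By Lebesgue's differentiation theorem, every $u\in L^p_{\loc}(\Rn)$ satisfies
\[
\lim_{r\to0^+}\frac1{|B_r(x)|}\int_{B_r(x)}|u(y)-u(x)|^p\,dy=0\qquad\text{for a.e. }x\in\Rn .
\]
Throughout, $|E|$ is the outer Lebesgue measure of $E$, and balls are open. Cavaliere, Cianchi, Pick and Slav\'{\i}kov\'a \cite{CCPS} found all rearrangement-invariant norms for which the analogous statement is true. The aim of this note is to give a simpler proof of their result.

Let $\|\cdot\|$ be a rearrangement-invariant norm on $\Rn$, and let $X$ be the corresponding space. Standard definitions are recalled in Section~\ref{S:back}. The averaged norm on a measurable set $G$, with $0<|G|<\infty$, is
\[
\av uG=\big\|(u\chi_G)(|G|^{1/n}\,\cdot\,)\big\| .
\]
The norm has the \emph{Lebesgue point property} if each $u\in X_{\loc}$ satisfies
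\[
\lim_{r\to0^+}\av{u-u(x)}{B_r(x)}=0\qquad\text{for a.e. }x\in\Rn .
\]

Two conditions enter the characterization. The norm is \emph{locally absolutely continuous} if $\|u\chi_{K_j}\|\to0$ whenever $u\in X_{\loc}$ and the bounded measurable sets $K_j$ decrease to $\emptyset$. The second condition concerns the functional
\[
\G(f)=\|f^{-1}\|_{\oX},\qquad\text{where}\quad f^{-1}(s)=\inf\{t\ge0: f(t)\le s\}.
\]
Here $f:[0,\infty)\to[0,\infty]$ is non-increasing, and $\|\cdot\|_{\oX}$ is the representation norm on $(0,\infty)$. Let $\C$ be the set of those $f$ with values in $[0,1]$. One calls $\G$ \emph{almost concave} if there is $c\in(0,1]$ such that
\begin{equation}\label{E:conc}
c\sum_i\lambda_i\,\G(f_i)\le\G\Big(\sum_i\lambda_if_i\Big)
\end{equation}
for all finite families of functions $f_i\in\C$ and weights $\lambda_i>0$ with sum $1$.

\begin{theorem}[{\cite[Theorem 1.1]{CCPS}}]\label{T:1}
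For a rearrangement-invariant norm on $\Rn$ to have the Lebesgue point property, it is necessary and sufficient that the norm be locally absolutely continuous and that $\G$ be almost concave.
\end{theorem}

\begin{remark}
In \cite{CCPS}, necessity passes through a summability condition on sequences of intervals, called (H). It is obtained by wrapping a half-line around the unit cube. Almost concavity is deduced from (H) by gluing infinitely many partitions and applying an intermediate value argument. Sufficiency passes through several equivalent inequalities for partitions and balls, a rearrangement estimate quoted from \cite{MP}, the density of simple functions, and Lebesgue's density theorem.

None of these steps is needed here. The main reason is Lemma~\ref{L:tile}, which lets one choose independently the volume that a distribution occupies and the scale at which it is seen. The failure of either condition then gives a counterexample directly. The explicit weights \eqref{E:mu} replace the intermediate value argument. For sufficiency, \eqref{E:conc} is applied once, to the disjoint balls given by the covering lemma.
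\end{remark}

The same lemmas give the other two main results of \cite{CCPS}. They concern the maximal operator
\[
\M u(x)=\sup\big\{\av uB: B\text{ is a ball containing }x\big\}.
\]

\begin{theorem}\label{T:2}
For every rearrangement-invariant norm on $\Rn$, the following three properties are equivalent.
\begin{enumerate}
\item[\rm(i)] $\G$ is almost concave.
\item[\rm(ii)] There is $C$ such that, for all $u\in X_{\loc}$ and $s>0$,
\[
(\M u)^*(s)\le C\,\|u^*(s\,\cdot\,)\chi_{(0,1)}\|_{\oX}.
\]
\item[\rm(iii)] For each bounded measurable set $K$ there is $C_K$ such that, for all $u\in X$ supported in $K$ and all $t>0$,
\[
t\,|\{x\in K:\M u(x)>t\}|\le C_K\|u\| .
\]
\end{enumerate}
\end{theorem}

Thus either (ii) or (iii) can replace almost concavity in Theorem~\ref{T:1}, which is \cite[Theorem 1.4]{CCPS}. Theorem~\ref{T:2} says a little more, since in \cite{CCPS} the way back from (iii) to (i) requires local absolute continuity.

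\begin{theorem}[{\cite[Theorem 1.7]{CCPS}}]\label{T:3}
For every rearrangement-invariant norm on $\Rn$, the following three properties are equivalent.
\begin{enumerate}
\item[\rm(i)] The Lebesgue point property holds.
\item[\rm(ii)] $|\{\M u>1\}|<\infty$ whenever $u\in X$ and $|\{u\ne0\}|<\infty$.
\item[\rm(iii)] $\lim_{s\to\infty}(\M u)^*(s)=0$ whenever $u\in X$ and $|\{u\ne0\}|<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Several ideas below are taken from \cite{CCPS}. Cutting a function into disjoint pieces of large norm, and testing a supremum of rearranged pieces on its zero set, come from Lemmas 3.2 and 3.3 there. Discarding the small terms of a convex combination and diluting the large ones comes from the proof of Proposition 5.1 there. Inequality \eqref{E:balls} is a form of one implication in their Proposition 4.1.

Filling a cube with small copies of a bad configuration is a classical device in the differentiation of integrals; see \cite{BF,dG}. The use of Lusin's theorem to find Lebesgue points is also well known. The covering argument for (i)$\Rightarrow$(ii) in Theorem~\ref{T:2} follows the approach of Lerner \cite{Le} and of Masty\l o and P\'erez \cite{MP}.
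\end{remark}

For functions of one variable the problem had been studied earlier, in particular by Poritskaya \cite{P}, by means of an index built from concatenations of rescaled functions. Further references are in \cite{CCPS}. I have not been able to consult the one-variable proofs, and the proof in \cite{CCPS} is the only earlier proof of Theorem~\ref{T:1} known to me. A condition close to \eqref{E:conc}, with equal weights and a minimum on the left, is the $D^*$-convexity studied by Montgomery-Smith and Semenov \cite[Section 6]{MS}, who build on work of Kalton.

\section{Background}\label{S:back}

The setting is that of \cite[Chapters 1 and 2]{BS}. A measurable function $u$ has distribution function $u_*(t)=|\{|u|>t\}|$, $t\ge0$, and decreasing rearrangement $u^*=(u_*)^{-1}$. A \emph{rearrangement-invariant norm} is a norm on measurable functions, allowed to take the value $\infty$, such that:
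\begin{itemize}
\item $\|u\|$ depends only on $u_*$, and is monotone in $|u|$;
\item $0\le u_k\nearrow u$ a.e. implies $\|u_k\|\nearrow\|u\|$ (the Fatou property);
\item if $|G|<\infty$, then $\|\chi_G\|<\infty$ and $\int_G|u|\le C_G\|u\|$ for all $u$.
\end{itemize}
The space $X$ consists of the functions of finite norm, and $u\in X_{\loc}$ means that $u\chi_K\in X$ for all bounded measurable $K$. Such functions are finite a.e. The \emph{representation norm} is the rearrangement-invariant norm on $(0,\infty)$ for which $\|u\|=\|u^*\|_{\oX}$.

By the definitions, $f\le g$ implies $\G(f)\le\G(g)$, and
\begin{equation}\label{E:dict}
\|u\|=\G(u_*),\qquad \av uG=\G\Big(\frac{(u\chi_G)_*}{|G|}\Big).
\end{equation}
Passing from $f$ to its right-continuous version leaves $f^{-1}$ unchanged and commutes with convex combinations. We therefore take all non-increasing functions to be right-continuous. Then $f^{-1}(s)>t$ if and only if $s<f(t)$, so $f^{-1}$ has distribution function $f$.

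Put $Q=(0,1)^n$. Our statements are unaffected if the norm is multiplied by a positive constant, so we assume that $\|\chi_Q\|=1$. Then $\av1G=1$ for every $G$. We also set
\[
M_\delta u(x)=\sup_{0<r\le\delta}\av u{B_r(x)},\qquad
Du(x)=\lim_{\delta\to0^+}M_\delta u(x).
\]

The next lemma is the usual bound for dilations \cite[Chapter 3, Proposition 5.11]{BS}. A proof is included for completeness.

\begin{lemma}\label{L:dil}
If $f\ge0$ is bounded and non-increasing, and $0<\theta\le1$, then $\G(\theta f)\ge\theta\,\G(f)$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $\theta=p/q$, with $p,q\in\N$. Take disjointly supported translates $h_1,\dots,h_q$ of $f^{-1}(q\,\cdot\,)$ in $(0,\infty)$, indexed modulo $q$. Their sum $h$ has distribution function $f$. The $q$ functions $h_{j+1}+\dots+h_{j+p}$ have distribution function $\theta f$, and add up to $ph$. The triangle inequality gives $p\,\G(f)\le q\,\G(\theta f)$.
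\end{proof}

Two textbook facts will be used; see \cite{F}.

\smallskip\noindent
\emph{Covering lemma.} If the union of a family of balls has measure greater than $s$, then the family contains finitely many disjoint balls of total measure greater than $3^{-n}s$.

\smallskip\noindent
\emph{Lusin's theorem.} If $u:Q\to\mathbb R$ is measurable, then there are compact sets $F_1\subset F_2\subset\dots\subset Q$ such that $|Q\setminus F_j|\to0$ and each restriction $u|_{F_j}$ is continuous.

\section{Two necessary conditions}\label{S:nec}

\begin{proposition}\label{P:nec}
If $\|\cdot\|$ has the Lebesgue point property, then it is locally absolutely continuous and $\G$ is almost concave.
\end{proposition}

The counterexamples are assembled from the functions in the next two lemmas. We write $\kappa=(2\sqrt n)^{-n}$.

\begin{lemma}\label{L:ac}
Suppose that $\|\cdot\|$ is not locally absolutely continuous. Then there are $w\in X$, with $|\{w\ne0\}|<1$, and functions $v_k\ge0$, $k\in\N$, vanishing outside $Q$, such that
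\[
\sum_{k=1}^\infty(v_k)_*=w_*\qquad\text{and}\qquad M_{1/k}v_k\ge\kappa\quad\text{in }Q .
\]
\end{lemma}

\begin{lemma}\label{L:conc}
Suppose that $\G$ is not almost concave. Then there are functions $v_k\ge0$, $k\in\N$, vanishing outside $[0,2]^n$, such that
\[
\|v_k\|\le2^{-k}\qquad\text{and}\qquad M_{1/k}v_k\ge2^k\kappa\quad\text{a.e. in }Q .
\]
\end{lemma}

Both come from one construction.

\begin{lemma}\label{L:tile}
Let $\Omega\subset\Rn$ be bounded and open, let $g\in\C$, and let $\delta>0$. There is a function $v\ge0$, vanishing outside $\Omega$, such that
\[
v_*=|\Omega|\,g\qquad\text{and}\qquad M_\delta v\ge\kappa\,\G(g)\quad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Write $\Omega$ as a countable disjoint union of dyadic cubes $R=a+[0,\ell)^n$, each with $\sqrt n\,\ell\le\delta$. On each of them put $v(y)=g^{-1}((y_1-a_1)/\ell)$. Then $(v\chi_R)_*=|R|\,g$, and summing over $R$ gives $v_*=|\Omega|\,g$. If $x\in R$, the ball $B=B_{\sqrt n\ell}(x)$ contains $R$, and $|R|\ge\kappa|B|$. By \eqref{E:dict} and Lemma~\ref{L:dil}, $\av vB\ge\G(\kappa g)\ge\kappa\,\G(g)$.
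\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:ac}]
By homogeneity, there are $u\in X_{\loc}$ and bounded sets $K_j\searrow\emptyset$ with $\|u\chi_{K_j}\|>1$ for all $j$. By the Fatou property, $\|u\chi_{K_j\setminus K_l}\|\to\|u\chi_{K_j}\|$ as $l\to\infty$. Passing to a subsequence, we may thus assume that $|K_1|<1$ and that $\|u\chi_{K_k\setminus K_{k+1}}\|>1$ for all $k$. Put
\[
w=u\chi_{K_1},\qquad g_k=(u\chi_{K_k\setminus K_{k+1}})_* .
\]
Then $g_k\in\C$, $\G(g_k)>1$ and $\sum_kg_k=w_*$. Lemma~\ref{L:tile}, applied to $Q$, $g_k$ and $\delta=1/k$, provides $v_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:conc}]
Fix $k$. There is a convex combination $f=\sum_i\lambda_if_i$ of functions in $\C$ such that
\[
\G(f)<4^{-k}\tau,\qquad\text{where}\quad\tau=\frac12\sum_i\lambda_i\,\G(f_i).
\]
Clearly $\tau>0$. Also $\tau<\infty$, since $\lambda_i\G(f_i)\le\G(f)<\infty$ by Lemma~\ref{L:dil}. Set
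\begin{equation}\label{E:mu}
\mu_i=\frac{\lambda_i\,\G(f_i)}\tau,\qquad I=\{i:\mu_i\ge\lambda_i\}.
\end{equation}
All the $\mu_i$ add up to $2$, and those with $i\notin I$ add up to at most $1$. Hence $1\le\sum_{i\in I}\mu_i\le2$. Lay open intervals $J_i$ of lengths $\mu_i$, $i\in I$, end to end, starting from $0$. The slabs $\Omega_i=J_i\times(0,1)^{n-1}$ are disjoint, lie in $[0,2]^n$, and cover almost all of $Q$.

For $i\in I$, the function $g_i=(\lambda_i/\mu_i)f_i$ is in $\C$, and $\G(g_i)\ge\tau$ by Lemma~\ref{L:dil}. Apply Lemma~\ref{L:tile} to $\Omega_i$, $g_i$ and $\delta=1/k$, and let $v$ be the sum over $i\in I$ of the resulting functions. Then
\[
v_*=\sum_{i\in I}\mu_ig_i=\sum_{i\in I}\lambda_if_i\le f
\qquad\text{and}\qquad M_{1/k}v\ge\kappa\tau\quad\text{a.e. in }Q .
\]
In particular $\|v\|<4^{-k}\tau$. Take $v_k=2^kv/\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:nec}]
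By the triangle inequality, the Lebesgue point property implies that
\begin{equation}\label{E:D}
Du\le|u|<\infty\quad\text{a.e., for every }u\in X .
\end{equation}
If the norm is not locally absolutely continuous, let $u=\sup_kv_k$, with $v_k$ from Lemma~\ref{L:ac}. Then $u_*\le\sum_k(v_k)_*=w_*$. Hence $u\in X$, and $u$ vanishes on a subset of $Q$ of positive measure. But $Du\ge\kappa$ in $Q$, contrary to \eqref{E:D}.

If $\G$ is not almost concave, let $u=\sum_kv_k$, with $v_k$ from Lemma~\ref{L:conc}. Then $\|u\|\le1$, by the triangle inequality and the Fatou property. But $Du=\infty$ a.e. in $Q$, again contrary to \eqref{E:D}.
\end{proof}

\section{The functional $\G$ and a weak type estimate}\label{S:weak}

The converse uses almost concavity only through the following lemma.

\begin{lemma}\label{L:weak}
Assume \eqref{E:conc}, and let $w$ be measurable. If $B_1,\dots,B_m$ are disjoint balls in a measurable set $G$ of finite measure, then
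\begin{equation}\label{E:balls}
c\sum_i|B_i|\,\av w{B_i}\le|G|\,\av wG .
\end{equation}
Consequently,
\begin{equation}\label{E:weak}
|\{x\in Q:Dw(x)>t\}|\le\frac{3^n}{ct}\,\|w\|\qquad\text{for }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{E:conc} with $\lambda_i=|B_i|/|G|$ and $f_i=(w\chi_{B_i})_*/|B_i|$, giving any remaining weight to the zero function. Since $\sum_i\lambda_if_i\le(w\chi_G)_*/|G|$, we obtain \eqref{E:balls} from \eqref{E:dict}.

The set in \eqref{E:weak} is covered by the balls $B\subset Q$ with $\av wB>t$. By \eqref{E:balls} with $G=Q$, any finite disjoint family of these balls has total measure at most $\|w\|/(ct)$. The covering lemma gives \eqref{E:weak}.
\end{proof}

\section{Proofs of Theorems~\ref{T:1}, \ref{T:2} and \ref{T:3}}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Necessity is Proposition~\ref{P:nec}. For sufficiency, let $u\in X_{\loc}$. We may assume that $u$ is finite everywhere. By translation invariance, it is enough to show that
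\[
L(x)=\frac1{1+|u(x)|}\,\limsup_{r\to0^+}\av{u-u(x)}{B_r(x)}
\]
vanishes a.e. in $Q$. Take the sets $F_j$ from Lusin's theorem, and put
\[
w_j=(1+|u|)\chi_{Q\setminus F_j}.
\]
The sets $Q\setminus F_j$ decrease to a null set, so $\|w_j\|\to0$ by local absolute continuity. If $x\in F_j$ and $B=B_r(x)\subset Q$, then
\[
|u-u(x)|\le\sup_{F_j\cap B}|u-u(x)|+(1+|u(x)|)\,w_j\qquad\text{in }B .
\]
The supremum tends to $0$ with $r$. Taking averaged norms on $B$, we get $L\le Dw_j$ in $F_j$. Hence, by \eqref{E:weak}, for every $t>0$,
\[
|\{x\in Q:L(x)>t\}|\le|Q\setminus F_j|+\frac{3^n}{ct}\,\|w_j\| .
\]
The right-hand side tends to $0$ as $j\to\infty$. Thus $L=0$ a.e. in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
The norm on the right-hand side of (ii) equals $\G(h_s)$, where $h_s=\min\{1,u_*/s\}$.

(i)$\Rightarrow$(ii). Let $0<t<(\M u)^*(s)$. The set $\{\M u>t\}$ is the union of the balls $B$ with $\av uB>t$, and has measure greater than $s$. By the covering lemma, some finite disjoint union $G$ of these balls has $|G|>3^{-n}s$. Then $(u\chi_G)_*/|G|\le3^nh_s$. By \eqref{E:balls} and Lemma~\ref{L:dil},
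\[
ct\le\av uG\le\G(3^nh_s)\le3^n\G(h_s).
\]
So (ii) holds with $C=3^n/c$.

(ii)$\Rightarrow$(iii). Let $0<s<|\{x\in K:\M u(x)>t\}|$. By (ii) and Lemma~\ref{L:dil},
\[
st\le s\,(\M u)^*(s)\le Cs\,\G(u_*/s)\le C\max\{1,s\}\,\|u\| .
\]
So (iii) holds with $C_K=C\max\{1,|K|\}$.

(iii)$\Rightarrow$(i). If (i) fails, the functions of Lemma~\ref{L:conc} violate (iii) for $K=[0,2]^n$, $t=\kappa$ and large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
(i)$\Rightarrow$(iii). Let $m=|\{u\ne0\}|$. For $s\ge1$ we have $u^*(s\,\cdot\,)\le u^*\chi_{(0,m/s)}$ in $(0,\infty)$. Theorems~\ref{T:1} and~\ref{T:2} therefore give
\[
(\M u)^*(s)\le C\,\|u^*\chi_{(0,m/s)}\|_{\oX}.
\]
The last norm is the norm in $X$ of the function $x\mapsto u^*(x_1)$ restricted to $(0,m/s)\times(0,1)^{n-1}$. It tends to $0$ as $s\to\infty$, by local absolute continuity.

(iii)$\Rightarrow$(ii). If $(\M u)^*(s)\le1$, then $|\{\M u>1\}|\le s$.

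(ii)$\Rightarrow$(i). Suppose that (i) fails. By Theorem~\ref{T:1}, Lemma~\ref{L:ac} or Lemma~\ref{L:conc} applies. This time place the functions $v_k$ side by side: with $e=(1,0,\dots,0)$, put
\[
u=\sum_{k=1}^\infty v_k(\,\cdot-3ke),\qquad Q_k=Q+3ke .
\]
In the first case $u_*=w_*$, and $\M u\ge\kappa$ in every $Q_k$. Hence $2u/\kappa$ violates (ii). In the second case $\|u\|\le1=\|\chi_Q\|$, which forces $|\{u>2\}|<1$. Moreover,
\[
\M(u\chi_{\{u>2\}})\ge\M u-2\ge2^k\kappa-2\qquad\text{a.e. in }Q_k .
\]
Hence $u\chi_{\{u>2\}}$ violates (ii).
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{BF} H. Busemann and W. Feller, Zur Differentiation der Lebesgueschen Integrale, \emph{Fund. Math.} \textbf{22} (1934), 226--256.

\bibitem{CCPS} P. Cavaliere, A. Cianchi, L. Pick and L. Slav\'{\i}kov\'a, Norms supporting the Lebesgue differentiation theorem, \emph{Commun. Contemp. Math.} \textbf{20} (2018), 1750020. Statement numbers refer to arXiv:1512.03202.

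\bibitem{F} G. B. Folland, \emph{Real Analysis}, 2nd ed., Wiley, New York, 1999.

\bibitem{dG} M. de Guzm\'an, \emph{Differentiation of Integrals in $\Rn$}, Lecture Notes in Math. 481, Springer, Berlin, 1975.

\bibitem{Le} A. K. Lerner, A new approach to rearrangements of maximal operators, \emph{Bull. London Math. Soc.} \textbf{37} (2005), 771--777.

\bibitem{MP} M. Masty\l o and C. P\'erez, The Hardy--Littlewood maximal type operators between Banach function spaces, \emph{Indiana Univ. Math. J.} \textbf{61} (2012), 883--900.

\bibitem{MS} S. Montgomery-Smith and E. M. Semenov, Random rearrangements and operators, \emph{Amer. Math. Soc. Transl. Ser. 2} \textbf{184} (1998), 157--183; arXiv:math/9704213.

\bibitem{P} L. Kh. Poritskaya, Lebesgue--Banach points of functions in symmetric spaces, \emph{Mat. Zametki} \textbf{23} (1978), no.~4, 581--592.

\end{thebibliography}

\end{document}
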